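\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\core}{\mathfrak L}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fv}{\mathfrak v}
\newcommand{\mur}{\mu_{\R}}
\newcommand{\muc}{\mu_{\C}}
\newcommand{\subs}{\subseteq}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ann}{\operatorname{ann}}
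\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Abelianization for the Ordinary Cohomology\\ of Hyperk\"ahler Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_G$ be a hyperk\"ahler quotient of a quaternionic vector space, and let $\M_T$ be the quotient by a maximal torus. Hausel and Proudfoot computed the circle-equivariant cohomology of $\M_G$ from that of $\M_T$, assuming a compactness condition and surjectivity of the Kirwan map. Hausel conjectured a simpler formula for the ordinary cohomology ring.

We prove this conjecture, and show that without the surjectivity assumption the same formula computes the image of the Kirwan map. For groups with connected center we determine exactly when the formula holds. For a quiver variety, it holds if and only if no vertex of dimension at least two carries a loop. Finally, we give a corrected formula, in terms of toric subvarieties of $\M_T$, which computes the image of the Kirwan map for every connected group and every representation.
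\end{abstract}

\section{Introduction}

Let $K$ be a compact connected Lie group with maximal torus $T_K$, and let $T\subs G$ be their complexifications. We write $\Delta$ for the set of roots, $W$ for the Weyl group, and $Z$ for the identity component of the center of $G$. Let $M$ be a quaternionic representation of $K$, or equivalently a complex symplectic representation $(M,\omega)$ of $G$. The basic example is $M=T^*\C^n$.

Fix a character $\xi$ of $G$ such that $(\xi,0)$ is a regular value of the hyperk\"ahler moment map of $T_K$.\footnote{A real central regular value can be perturbed and rescaled to a character without changing the stable locus.} The hyperk\"ahler quotient
$$\M_G=\big(\mur^{-1}(\xi)\cap\muc^{-1}(0)\big)\big/K$$
is then an orbifold, and so is the corresponding quotient $\M_T$ by $T_K$. We assume that $\M_T$ is nonempty, since otherwise both are empty. All cohomology has rational coefficients. With $R=H^*_T(pt)$, we have Kirwan maps
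$$\kappa_T:R\to H^*(\M_T)\qquad\text{and}\qquad\kappa_G:R^W\to H^*(\M_G).$$
The space $\M_T$ is a hypertoric variety, so $\kappa_T$ is surjective and its kernel is known explicitly \cite{Ko,HS}. The abelianization problem asks us to use this to describe the cohomology of $\M_G$. We recall what is known.

\medskip\noindent{\bf Equivariant abelianization.}
For compact symplectic quotients the problem was solved by Martin \cite{Ma}. Hausel and Proudfoot proved a hyperk\"ahler analogue \cite{HP}, \cite[4.10, 4.11]{P1}. Take $M=T^*\C^n$, with the circle scaling the fibers, and suppose that the moment map of $T_K$ on $\C^n$ is proper. Both quotients are then {\em circle compact}, meaning that their circle-fixed sets are compact. If the circle-equivariant Kirwan map is surjective, their theorem gives
$$H^*_{S^1}(\M_G)\cong H^*_{S^1}(\M_T)^W\Big/\ann\Big(\prod_{\alpha\in\Delta}\alpha(x-\alpha)\Big),$$
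where $x$ is the equivariant parameter. The proof uses a Poincar\'e pairing that exists only after inverting $x$.

\medskip\noindent{\bf Hausel's conjecture.}
In the same setting, Hausel conjectured \cite[3.4.2]{P2} that if $\kappa_G$ is surjective, then
$$H^*(\M_G)\cong H^*(\M_T)^W\big/\ann(e_0),\qquad\text{where}\quad e_0=\prod_{\alpha\in\Delta}\alpha.$$
This is not the specialization of the previous formula, since putting $x=0$ in the product gives $e_0^2$.

\medskip\noindent{\bf Quiver varieties.}
For quiver varieties, $\kappa_G$ is surjective by a theorem of McGerty and Nevins \cite{MN}, recently extended by Davison and Hennecart \cite{DH}. The preprint \cite{OA} describes the equivariant cohomology of a quiver variety in terms of the Coulomb branch. As far as we know, Hausel's conjecture has remained open even for quiver varieties.

\medskip
Our first theorem proves the conjecture, and needs no form of Kirwan surjectivity.

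\begin{theorem}\label{hausel}
The rule $\kappa_G(f)\mapsto\kappa_T(f)$ always defines a surjective ring homomorphism
$$\rho:\Im\kappa_G\to H^*(\M_T)^W\big/\ann(e_0).$$
If $M^Z=M^G$, then $\rho$ is an isomorphism. This condition holds whenever $M=T^*\C^n$ and $\M_T$ is circle compact.
\end{theorem}

For groups with connected center, the condition cannot be weakened.

\begin{theorem}\label{converse}
Suppose that $\M_G$ is nonempty, and that the center of $G$ is connected or, more generally, acts trivially on $M^Z$. Then $\rho$ is an isomorphism if and only if $M^Z=M^G$.
\end{theorem}

To obtain a formula that always holds, we let the Euler class vary from one toric subvariety of $\M_T$ to another. Call a set $S$ of weights of $M$ {\em pointed} if it lies in an open half-space through the origin, and let $M_S$ be the sum of the corresponding weight spaces. The K\"ahler quotient $E_S$ of $M_S$ by $T_K$ at level $\xi$ is a projective toric subvariety of $\M_T$, possibly empty. Put
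$$b=\prod_{\alpha\in\Delta^+}\alpha,\qquad d_S=\prod_{\alpha\in\Delta\cap(S+S)}\alpha,\qquad e_S=b\,d_S.$$
Note that $e_S$ divides $e_0=\pm b^2$.

\begin{theorem}\label{general}
For every $G$ and $M$, the rule $\kappa_G(f)\mapsto\kappa_T(f)$ defines an isomorphism
$$\Im\kappa_G\;\cong\;H^*(\M_T)^W\Big/\big\{a\;\big|\;(a\,e_S)|_{E_S}=0\text{ for all pointed }S\big\}.$$
\end{theorem}

These theorems concern linear actions only, and they make no claim that $\kappa_G$ is surjective. For quiver varieties they describe the entire cohomology ring (Corollary \ref{quiver}).

In place of Poincar\'e duality, we construct enough compact cycles on which to test a cohomology class. Section \ref{seccore} computes integrals over such cycles by Martin's Euler class argument. Section \ref{secind} shows that the cycles arise by parabolic induction. For quivers, generation statements of this kind are due to Lusztig \cite{Lu} and to Schiffmann and Vasserot \cite{SV}, and a related question for general groups is raised in \cite{Gu}. The good behavior of unstable strata in the zero level of a moment map was observed by Halpern-Leistner \cite{HL}. Section \ref{sechausel} proves Theorems \ref{hausel} and \ref{converse}. Section \ref{secgeneral} proves Theorem \ref{general} by trading the equations $\muc=0$ for a function on $M\times\g$, a device familiar from \cite{Ha,Da}. Section \ref{secquiver} treats quiver varieties.

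\section{Integration on the core}\label{seccore}

For a representation $V$ of $T$ and $\lambda\in\ft_\Q$, we write $V_{\lambda>c}$ for the sum of the weight spaces $V_\chi$ with $\chi(\lambda)>c$, and similarly for other conditions. We write $e(V)\in R$ for the product of the weights. The complex moment map is $\muc(m)(X)=\frac12\omega(Xm,m)$, and its polarization takes $M_\chi\times M_{\chi'}$ to $(\g^*)_{\chi+\chi'}$.

Call $\lambda$ {\em generic} if it kills no root and no nonzero weight of $M$. Such a $\lambda$ determines a Borel subgroup $B_\lambda$ with Lie algebra $\g_{\lambda\ge0}$, and a pointed set $S_\lambda=\{\chi\mid\chi(\lambda)>0\}$. We abbreviate $E_{S_\lambda}$ to $E_\lambda$.

Our standing assumptions say that
\begin{equation}\label{generic}
\text{the weights of $M$ span $\ft^*$, and $\xi$ lies in no proper subspace spanned by weights.}
\end{equation}
By the Hilbert--Mumford criterion, $\xi$-semistability and $\xi$-stability then agree for every connected reductive group between $T$ and $G$. The Kempf--Ness theorem gives $M^{st}=G\times_K\mur^{-1}(\xi)$ and $\M_G=\muc^{-1}(0)^{st}/G$.

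Let $\N\subs M$ be the null cone, on which all $G$-invariant polynomials without constant term vanish. Put
$$\Lambda=\N\cap\muc^{-1}(0),$$
and let $j:\Lambda\to\N$ be the inclusion. The {\em core} $\core=\Lambda^{st}/G$ is the central fiber of the projective morphism $\M_G\to\operatorname{Spec}\C[M]^G$. Dilation contracts the base, so $H^*(\M_G)\cong H^*(\core)$. As $\M_G$ is an orbifold and $\core$ is projective, the mixed Hodge structure on $H^k(\core)$ is pure of weight $k$.

We write $H^G_*(V)$ for the equivariant Borel--Moore homology of a $G$-space $V$, defined using finite-dimensional approximations to the Borel construction \cite{EG}. The $k$th Borel--Moore homology group of a variety has weights at least $-k$ \cite{PS}. For a $G$-variety $V$, let $\HH^G(V)\subs H^G_*(V)$ be the sum over all degrees of these lowest weight subspaces. It is preserved by proper pushforward, by smooth pullback, and by the Gysin map to the zero locus of a section of a vector bundle. For $V'\subs V$ closed, strictness of morphisms of mixed Hodge structures gives an exact sequence
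\begin{equation}\label{exact}
\HH^G(V')\to\HH^G(V)\to\HH^G(V\smallsetminus V')\to0.
\end{equation}
In particular, if $V$ is a finite union of closed invariant subsets $V_i$, then the images of the groups $\HH^G(V_i)$ span $\HH^G(V)$.

For $f\in R^W$ and $\gamma\in H_*^G(\N)$, let $\langle f,\gamma\rangle$ be the pairing of their restrictions to the projective variety $\N^{st}/G$. All pairings and integrals are taken in the orbifold sense.

\begin{lemma}\label{test}
We have $\kappa_G(f)=0$ if and only if $f$ pairs to zero with $j_*\HH^G(\Lambda)$. A class in $H^*(\M_T)$ is zero if and only if it vanishes on $E_\lambda$ for all generic $\lambda$.
\end{lemma}

\begin{proof}
By purity and \eqref{exact}, the group $\HH^G(\Lambda)$ surjects onto $H_*(\core)=H_*(\M_G)$. This proves the first statement. For the group $T$, the set $\Lambda$ is the union of the subspaces $M_{\lambda>0}$. Hence the homology of the varieties $E_\lambda$ spans $H_*(\M_T)$, as is also shown in \cite{HS}.
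\end{proof}

We will use the following principle twice. Let a compact connected group act on a compact semialgebraic set, and let $s$ be an equivariant polynomial map from this set to an oriented representation $V$. Then
\begin{equation}\label{euler}
\text{if an equivariant class $f$ vanishes on $s^{-1}(0)$, then $f\cdot e(V)=0$.}
\end{equation}
Indeed, $f$ vanishes on a neighborhood of $s^{-1}(0)$, and the Euler class vanishes on the complement of $s^{-1}(0)$.

\begin{lemma}\label{necessary}
If $\kappa_G(f)=0$, then $fe_S$ vanishes on $E_S$ for every pointed $S$.
\end{lemma}

\begin{proof}
On the level set in $M_S$ that defines $E_S$, the map $s=(\mur-\xi,\muc)$ takes values in
$$(\fk/\ft_K)^*\oplus\bigoplus_{\alpha\in\Delta\cap(S+S)}(\g^*)_\alpha,$$
which has Euler class $\pm e_S$. Its zero set lies in $\mur^{-1}(\xi)\cap\muc^{-1}(0)$, where $f$ vanishes. Now apply \eqref{euler}.
\end{proof}

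Suppose that $S$ is pointed and that $M_S$ is preserved by a Borel subgroup $B\supseteq T$. For $g\in R$, let $\sigma_{B,S}(g)\in H^G_*(\N)$ be the pushforward of
$$g\cap[M_S]\in H_*^T(M_S)\cong H^G_*(G\times_BM_S)$$
along the proper map $G\times_BM_S\to\N$. We write $\sigma_\lambda$ when $B=B_\lambda$ and $S=S_\lambda$.

\begin{lemma}\label{integral}
For $f\in R^W$ and $g\in R$, we have $\langle f,\sigma_{B,S}(g)\rangle=\pm\int_{E_S}fgb$.
\end{lemma}

\begin{proof}
The left side is the integral of $fg$ over $D=(M_S\cap M^{st})/B$, which is connected or empty. Since $G=BK$ and $B\cap K=T_K$, we have $M^{st}=B\times_{T_K}\mur^{-1}(\xi)$. Therefore
$$D=\big(M_S\cap\mur^{-1}(\xi)\big)\big/T_K.$$
This is the zero locus in $E_S$ of the section $\mur-\xi$ of the bundle with fiber $(\fk/\ft_K)^*$, whose Euler class is $\pm b$.

It remains to check transversality. At a point $m\in M_S\cap\mur^{-1}(\xi)$, the derivative $d\mur$ kills $\fk\cdot m$, and maps $\g\cdot m$ onto $\fk^*$ because the stabilizer is finite. Since $\g=\fk+\fb$, it also maps $\fb\cdot m\subs M_S$ onto $\fk^*$.
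\end{proof}

\section{Parabolic induction}\label{secind}

In this section we find spanning sets for $j_*\HH^G(\Lambda)$. The character $\xi$ plays no role here, and we do not assume \eqref{generic}.

Let $\beta\in\ft_\Q$ and $c\in\{0,1\}$. Let $L\subs P\subs G$ be the Levi and parabolic subgroups with Lie algebras $\g_{\beta=0}$ and $\g_{\beta\ge0}$, and put
$$U=M_{\beta=c},\qquad a_\beta=\prod_{\alpha(\beta)>2c}\alpha.$$
Taking limits along $\beta$ shows that $\N\cap M_{\beta\ge c}=(\N\cap U)\times M_{\beta>c}$. Pulling back to this product and pushing forward from $G\times_P(\N\cap M_{\beta\ge c})$ defines a map
$$\ind_\beta:H^L_*(\N\cap U)\to H^G_*(\N).$$
We also write $j$ for the inclusion of $\Lambda\cap U$ into $\N\cap U$.

\begin{proposition}\label{strata}
Consider the classes $\ind_\beta(a_\beta\cap j_*\gamma)$, where $\gamma\in\HH^L(\Lambda\cap U)$.
\begin{enumerate}
\item Those with $c=1$ span $j_*\HH^G(\Lambda)$.
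\item If $\theta$ is a nontrivial character of $G$, then those with $c=0$ and $\theta(\beta)\ne0$ also span it.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the stratification of Kempf and Hesselink \cite{Ke}, in the form given in \cite[\S2]{Ho}. The $\theta$-unstable locus of $M$ is a finite disjoint union of locally closed strata $\Sigma_i$, with each $\Sigma_1\cup\dots\cup\Sigma_i$ closed. For each stratum $\Sigma$ there are a cocharacter $\beta$ with $\theta(\beta)<0$ and an open $L$-invariant subset $U^\circ\subs U$ such that, with $c=0$,
\begin{equation}\label{stratum}
G\times_P(U^\circ\times M_{\beta>c})\cong\Sigma.
\end{equation}
The left side is the full preimage of $\Sigma$ under $G\times_PM_{\beta\ge c}\to\overline\Sigma$. Now apply the same theorem to $G\times\C^\times$, with $\C^\times$ acting by dilation and with the projection to $\C^\times$ as character. After rescaling $\beta$, we obtain a stratification of $\N$ satisfying \eqref{stratum} with $c=1$.

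No point of $\N$ is semistable for both $\theta$ and $-\theta$. Otherwise a product of two semi-invariants would be an invariant that vanishes at the origin but not at that point. So in both cases $\Lambda$ is covered by closed sets stratified as above. By \eqref{exact}, it suffices to lift our classes to $\HH^G(\Lambda\cap G\cdot M_{\beta\ge c})$ and to show, when $\beta$ belongs to a stratum $\Sigma$, that the lifts restrict to a spanning set of $\HH^G(\Lambda\cap\Sigma)$.

For $u\in U$ and $m\in M_{\beta>c}$, we have $\muc(u+m)\in\muc(u)+(\g^*)_{\beta>2c}$, with $\muc(u)\in(\g^*)_{\beta=2c}$. Hence $\Lambda\cap M_{\beta\ge c}$ is the zero locus in $(\Lambda\cap U)\times M_{\beta>c}$ of an $L$-equivariant map to $(\g^*)_{\beta>2c}$, a representation with Euler class $a_\beta$. Pull $\gamma$ back to this product, apply the Gysin map, and push forward from $G\times_P(\Lambda\cap M_{\beta\ge c})$. The result is a lift of $\ind_\beta(a_\beta\cap j_*\gamma)$.

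Let $u\in U^\circ$. By \eqref{stratum} its stabilizer lies in $P$, so $X\mapsto Xu$ is injective on $\g_{\beta<0}$. Taking transposes, we see that
$$(d\muc)_u:M_{\beta=k}\to(\g^*)_{\beta=k+c}$$
is surjective for all $k>c$. Write $m=\sum_{k>c}m_k$. The component of $\muc(u+m)$ of degree $k+c$ is $(d\muc)_u(m_k)$ plus a function of the $m_l$ with $l<k$. The equations are therefore transverse along the fibers over $U^\circ$, and solving them in order of degree exhibits
\begin{equation}\label{tower}
\Lambda\cap(U^\circ\times M_{\beta>c})\to\Lambda\cap U^\circ
\end{equation}
as a tower of affine bundles, of total rank $\dim M_{\beta>c}-\dim\g_{\beta>2c}$. Thus our map $\HH^L(\Lambda\cap U)\to\HH^G(\Lambda\cap\Sigma)$ is the restriction to $\Lambda\cap U^\circ$ followed by the pullback along \eqref{tower}. The first is surjective by \eqref{exact}, and the second is an isomorphism.
\end{proof}

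When $c=0$, the space $U$ is a symplectic representation of $L$, and its moment map is the restriction of $\muc$. Its null cone is $\N\cap U$. Indeed, Kempf's optimal parabolic subgroup for a null vector $u\in U$ contains the stabilizer of $u$, and each of its maximal tori contains a cocharacter driving $u$ to $0$ \cite{Ke}. We may choose such a torus to contain $\beta$. This allows us to argue by induction.

\begin{proposition}\label{spherical}
If $M^Z=M^G$, then $j_*\HH^G(\Lambda)$ lies in the span of the classes $\sigma_\lambda(gb)$, with $\lambda$ generic and $g\in R$. If $M^Z=0$, then every irreducible component of $\Lambda$ has dimension at least $\frac12\dim M$.
\end{proposition}

\begin{proof}
We use induction on $\dim M$, for all groups at once. If $M=M^G$, then $\N$ is a point, and the classes $\sigma_\lambda(gb)=\pm\sum_{w\in W}wg$ span $R^W$. The second statement is trivial when $M=0$.

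Otherwise some weight $\chi$ is nontrivial on $Z$. A positive multiple $\theta$ of $\sum_ww\chi$ is a nontrivial character of $G$, and we apply Proposition \ref{strata}(2) to it. Since $\theta$ lies in the span of the weights, $\theta(\beta)\neq0$ implies $U\ne M$. The connected center of $L$ contains $Z$, so the pair $(L,U)$ inherits either hypothesis.

By induction, $j_*\gamma$ is a sum of classes $\sigma^L_\nu(gb_L)$, where $b_L$ is the product of the positive roots of $L$. For $N\gg0$ the element $\lambda=N\beta+\nu$ is generic, and
$$M_{\lambda>0}=U_{\nu>0}\oplus M_{\beta>0},\qquad\g_{\lambda\ge0}=\fl_{\nu\ge0}\oplus\g_{\beta>0}.$$
Since $a_\beta b_L=\pm b$, it follows that $\ind_\beta\big(a_\beta\cap\sigma^L_\nu(gb_L)\big)=\pm\sigma_\lambda(gb)$. This proves the first statement.

The generic point of a component of $\Lambda$ lies in some stratum $\Sigma$ for $\theta$ or $-\theta$, and it is the generic point of a component of $\Lambda\cap\Sigma$. By \eqref{stratum}, \eqref{tower} and induction, the dimension of that component is at least
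$$\dim G/P+\tfrac12\dim U+\dim M_{\beta>0}-\dim\g_{\beta>0}=\tfrac12\dim M.$$
This proves the second statement.
\end{proof}

\section{Hausel's formula}\label{sechausel}

\begin{proof}[Proof of \ref{hausel}]
Since $\kappa_T$ is surjective, the target of $\rho$ is the quotient of $R^W$ by the ideal of those $f$ with $\kappa_T(fe_0)=0$. If $\kappa_G(f)=0$, then $fe_0$ vanishes on every $E_\lambda$ by Lemma \ref{necessary}, hence on $\M_T$ by Lemma \ref{test}. So $\rho$ is well defined and surjective.

Suppose that $M^Z=M^G$ and $\kappa_T(fe_0)=0$. By Lemma \ref{integral},
$$\langle f,\sigma_\lambda(gb)\rangle=\pm\int_{E_\lambda}fg\,e_0=0$$
for all $\lambda$ and $g$. Proposition \ref{spherical} and Lemma \ref{test} now give $\kappa_G(f)=0$.

Finally, let $M=T^*\C^n$, with coordinates $z_i,w_i$ on weight spaces of weights $\chi_i,-\chi_i$, and suppose that $\M_T$ is circle compact. We claim that the $\chi_i$ lie in an open half-space. If not, there is a relation $\sum_{i\in I}c_i\chi_i=0$ with $I\ne\emptyset$ and all $c_i>0$. Choose $J$ such that $\{\chi_j\}_{j\in J}$ is a basis of $\ft^*$ modulo the span of $\{\chi_i\}_{i\in I}$, and write $\xi=\sum_{i\in I\cup J}a_i\chi_i$. For $t\gg0$, consider a point with
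$$\tfrac12|z_i|^2=a_i+tc_i,\quad w_i=0\quad(i\in I),\qquad\quad\tfrac12(|z_j|^2-|w_j|^2)=a_j,\quad z_jw_j=0\quad(j\in J),$$
and all other coordinates zero. It defines a point of $\M_T$. This point is circle-fixed, because an element of $\ft$ that kills the $\chi_i$ can take arbitrary values on the $\chi_j$. These points go to infinity with $t$, which proves the claim.

Choose an element of $\ft_\Q$ that is positive on every $\chi_i$. Its average over $W$ is central and still positive on every $\chi_i$, so $M^Z=0=M^G$.
\end{proof}

\begin{proof}[Proof of \ref{converse}]
Suppose that $A=M^Z$ is not equal to $M^G$, and put
$$d_0=\tfrac12(\dim M-\dim M^T)-\dim G.$$
Each nonempty $E_\lambda$ has dimension $d_0+|\Delta|$. By Lemma \ref{test}, $\rho$ therefore kills $\kappa_G(\xi^d)$ for all $d>d_0$. We will find $d>d_0$ with $\kappa_G(\xi^d)\ne0$.

By hypothesis, the weights of $A$ lie in the root lattice. After passing to a finite cover we may write $G=G''\times G'$, where $G''$ is the product of the simple factors that act nontrivially on $A$, and $G'$ is the product of $Z$ and the other simple factors. Let $T''$, $\Delta''$ and $b''$ refer to $G''$, and put $G_1=T''\times G'$. We have an orthogonal decomposition $M=A\oplus M'$, with $(M')^Z=0$.

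We first choose a subspace of $A$. Lemma \ref{typeA} below, whose proof uses only \eqref{generic}, shows that the factors of $G''$ have type $A$. An irreducible representation of an adjoint simple group of type $A$ has zero as a weight, and has every root as a weight unless it is trivial. Hence every $\alpha\in\Delta''$ is a weight of $A$. Its multiplicity is even, because for a root vector $X_{-\alpha}$ the form $\omega(u,X_{-\alpha}^2u')$ on $A_\alpha$ is alternating and nondegenerate.

Fix $\alpha\in\Delta''$, and let $\lambda=\lambda_0+\varepsilon\alpha^\vee$, where $\lambda_0$ is a general point of $\ker\alpha\subs\ft''_\Q$ and $\varepsilon>0$ is small. Put $A_+=A_{\lambda>0}$. If two weights of $A_+$ had sum $\alpha$, both would kill $\lambda_0$. They would then be positive multiples of $\alpha$ lying in the root lattice, which is impossible. On the other hand, by the multiplicity statement, there is a $T''$-invariant subspace $A'\subs A_+$ with
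$$e(A_+/A')=\pm(b'')^2/\alpha.$$

Next we choose a subvariety of $M'$. Since $\M_G\ne\emptyset$, the hyperk\"ahler quotient of $M'$ for the group $G'$ is nonempty. Its image in $\operatorname{Spec}\C[M']^{G'}$ is a closed cone, so its central fiber is nonempty too. Hence some irreducible component $C$ of the set $\Lambda$ for $(G',M')$ carries a nonzero function that is $G'$-semi-invariant for a positive power of $\xi$. Proposition \ref{spherical} gives $\dim C\ge\frac12\dim M'$.

The connected group $G$ preserves $C$. We may take our function to be a $T''$-weight vector, and the product of its Weyl translates is then nonzero and $T''$-invariant. Thus $C$ has $G_1$-stable points. Note also that all of $\muc$ vanishes on $C$, since its components along $\g''$ are $G'$-invariant quadratic polynomials.

Let $V'\subs V$ be the quotients by $G_1$ of the $G_1$-stable loci of $A'\times C\subs A_+\times C$. They are nonempty, and they are projective because $\C[A_+\times C]^{G_1}=\C$. We have
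$$d:=\dim V'=\dim A_+-(|\Delta''|-1)+\dim C-\dim G_1\ge d_0+1.$$
Since $\xi$ defines an ample class,
$$\int_V\xi^d\,(b'')^2/\alpha=\pm\int_{V'}\xi^d\ne0.$$
On the compact level set in $A_+\times C$ that defines $V$, the map $\mur-\xi$ takes values in a representation with Euler class $\pm b''$. The map $\muc$ takes values in the sum of the spaces $(\g^*)_{\alpha'}$ with $\alpha'\in\Delta''$, $\alpha'(\lambda)>0$ and $\alpha'\neq\alpha$, which has Euler class $\pm b''/\alpha$. By \eqref{euler}, the class $\xi^d$ cannot vanish on their common zero set. Hence $\kappa_G(\xi^d)\ne0$.
\end{proof}

\section{The general formula}\label{secgeneral}

In this section we prove Theorem \ref{general}, using the case $c=1$ of Proposition \ref{strata}. Fix $\beta\in\ft_\Q$, and let $U=M_{\beta=1}$. Now $U\subs\N$, and $H^L_*(U)=R^{W_L}$. For any Borel subgroup of $L$ containing $T$, integration over the flag variety of $L$ is given up to sign by
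$$\partial:R\to R^{W_L},\qquad\partial g=\sum_{w\in W_L}w(g/b_L).$$
The proof of the following proposition will occupy most of the section.

\begin{proposition}\label{quadrics}
The image of $H^L_*(\Lambda\cap U)$ in $R^{W_L}$ lies in the span of the classes $\partial\big(g\,d_S\,e(U/M_S)\big)$, where $g\in R$ and $S$ is a set of weights of $U$.
\end{proposition}

\begin{proof}[Proof of \ref{general}]
We must show that $\kappa_G(f)=0$ if and only if $fe_S$ vanishes on $E_S$ for all pointed $S$. One direction is Lemma \ref{necessary}.

For the other, let $S$ be a set of weights of $U$. Let $S_1$ be the set of weights of $M_{\beta\ge1}$, and let $S_2\subs S_1$ consist of $S$ and the weights of $M_{\beta>1}$. Choose a Borel subgroup with $T\subs B\subs P$. Then $\ind_\beta(a_\beta\,\partial p)=\pm\sigma_{B,S_1}(a_\beta p)$ for all $p\in R$. Taking $p=g\,d_S\,e(U/M_S)$, Lemma \ref{integral} gives
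$$\langle f,\ind_\beta(a_\beta\,\partial p)\rangle=\pm\int_{E_{S_1}}fgb\,a_\beta d_S\,e(U/M_S)=\pm\int_{E_{S_2}}fgb\,a_\beta d_S.$$
A root in $S_2+S_2$ either lies in $S+S$ or takes a value greater than $2$ on $\beta$. Hence $e_{S_2}$ divides $b\,a_\beta d_S$, and the last integral vanishes. The theorem now follows from Propositions \ref{strata}(1) and \ref{quadrics} and Lemma \ref{test}.
\end{proof}

We begin the proof of Proposition \ref{quadrics} by observing that the existence of a central regular value restricts the group.

\begin{lemma}\label{typeA}
If \eqref{generic} holds, then every simple factor of $G$ has type $A$.
\end{lemma}

\begin{proof}
Let $\g_1$ be a simple factor of another type, with highest root $\vartheta$. Write weights as pairs $(\chi_1,\chi_2)$ according to a decomposition $\g=\g_1\oplus\g_2$ into ideals. All simple roots of $\g_1$ but one kill $\vartheta^\vee$, and the remaining one takes the value $1$ on it. In a nontrivial irreducible $\g_1$-module, $\vartheta^\vee$ therefore has eigenvalues of both parities. By $\mathfrak{sl}_2$-theory it has the eigenvalue $0$ in every nonzero $\g_1$-module.

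It follows that for each weight $(\chi_1,\chi_2)$ of $M$ there is a weight $(\chi_1',\chi_2)$ that kills $\vartheta^\vee$. Averaging it over the group generated by the simple reflections of $\g_1$ that fix $\vartheta$, we obtain $(0,\chi_2)$. Now $\xi$ is central and is a linear combination of weights, so it is a linear combination of the vectors $(0,\chi_2)$. Hence $\xi$ lies in the span of the weights that kill $\vartheta^\vee$, contradicting \eqref{generic}.
\end{proof}

Let $\fv=\g_{\beta=-2}$. Each $X\in\fv$ gives a quadratic form $q_X(m)=\muc(m)(X)$ on $U$, and $\Lambda\cap U$ is the common zero set of these forms. Since $\omega$ pairs $U$ perfectly with $M_{\beta=-1}$, the radical of $q_X$ is $U\cap\ker X$. We will study the closed $L$-invariant set
$$Y=\{(m,X)\in U\times\fv\mid\Re q_X(m)\ge0\}.$$
Its fibers over $\fv$ are simple. If $q$ is a quadratic form of rank $k$ on $\C^n$, then $\Re q$ has signature $(k,k)$. Projection along a maximal negative definite subspace maps $\{\Re q\ge0\}$ properly onto $\R^{2n-k}$, with balls as fibers. Hence
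\begin{equation}\label{cone}
\begin{array}{c}\text{the inclusion of any real subspace of dimension $2n-k$ into $\{\Re q\ge0\}$}\\
\text{is an isomorphism on Borel--Moore homology.}\end{array}
\end{equation}

\begin{lemma}\label{orbit}
For every $L$-orbit $\OO\subs\fv$, there are $X\in\OO$ and $\nu\in\ft_\Q$ with the following properties.
\begin{enumerate}
\item We have $\fl_{\nu=0}=\ft$, so that $\fb=\fl_{\nu\ge0}$ is the Lie algebra of a Borel subgroup $B\subs L$.
\item There are linearly independent roots $\alpha_1,\dots,\alpha_r$ with $\fv_{\nu=0}=\bigoplus\g_{-\alpha_i}$, and $X=\sum X_i$ with $0\ne X_i\in\g_{-\alpha_i}$.
\item The radical of $q_X$ lies in $U_{\nu>0}$.
\item We have $[\fb,X]=\fv_{\nu\ge0}$, and the quotient of stabilizers $L_X/B_X$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
By the graded Jacobson--Morozov theorem, $X\in\OO$ belongs to an $\mathfrak{sl}_2$-triple $(X^+,h,X)$ with $X^+\in\g_{\beta=2}$, $h\in\fl$ and $[h,X]=-2X$. (If $X=0$, we take the zero triple.) The element $\beta-h$ centralizes the triple. Let $T_0$ be a maximal torus of the centralizer of the triple in $G$, with $\beta-h\in\ft_0$. After conjugating by $L$ we may assume that $h\in\ft$ and $T_0\subs T$. Let $\nu$ be a general rational point of $\ft_0$, so close to $\beta-h$ that the two have the same sign on every root or weight that does not kill $\beta-h$.

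The Levi subalgebra $\g_{\nu=0}$ is the centralizer of $T_0$, and $X$ is a distinguished nilpotent element of it. In type $A$, distinguished nilpotents are regular \cite[Ch.~8]{CM}. Hence $h$ is regular in $\g_{\nu=0}$, its $(-2)$-eigenspace there is the sum of the negative simple root spaces, and $X$ has a nonzero component in each of them. Since $\beta$ and $h$ act in the same way on $\g_{\nu=0}$, this proves (1) and (2).

The kernel of $X$ in any representation lies in the part where $h\le0$. On $U_{h\le0}$ we have $\beta-h\ge1$, which proves (3). Similarly, $\fv_{\nu\ge0}\subs\g_{h\le-2}\subs[\g,X]$. Taking homogeneous components for $\beta$ and $\nu$ gives $\fv_{\nu\ge0}=[\fb,X]$.

Finally, $\fl_X$ is the sum of the nilpotent ideal $(\fl_X)_{h<0}$, on which $\nu>0$, and the reductive centralizer of the triple in $\fl$, which contains $\nu$. So $\fb_X=(\fl_X)_{\nu\ge0}$ is a parabolic subalgebra of $\fl_X$.
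\end{proof}

By (4), each orbit is dense in $L\cdot\fv_{\nu\ge0}$ for some $\nu$, so there are finitely many orbits.

We also need a fact about symmetric matrices. The {\em generic matrix} of a finite graph, with loops allowed, is the symmetric matrix that has an independent variable for each edge and zeros elsewhere. A set of vertices is {\em independent} if it supports no edge or loop.

\begin{lemma}\label{graph}
If the determinant of the generic matrix $\mathsf A$ of a graph is the square of a nonzero complex polynomial, then some independent set contains half of the vertices.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. Let $\mathsf C=\mathsf A^{-1}$. Adding $t$ to the variable of an edge $uv$ multiplies the determinant by
$$(1+t\mathsf C_{uv})^2-t^2\mathsf C_{uu}\mathsf C_{vv}\quad\text{if }u\ne v,\qquad\text{or by}\qquad1+t\mathsf C_{uu}\quad\text{if }u=v.$$
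This factor must be the square of a polynomial in $t$, so $\mathsf C_{uu}\mathsf C_{vv}=0$. Choose $u$ with $\mathsf C_{uu}=0$. Let $y$ be the $u$th column of $\mathsf C$, and let $I\neq\emptyset$ be its support. Differentiating $\mathsf C_{uu}=0$ with respect to the variable of an edge $vw$ gives $y_vy_w=0$. So $I$ is independent.

Let $N$ be the set of neighbors of $I$. Since $\mathsf Ay$ is the $u$th basis vector, we have $u\in N$, and the block of $\mathsf A$ with rows $N\smallsetminus\{u\}$ and columns $I$ kills a vector with no zero coordinate. The nonzero entries of this block are independent variables, and each row contains one. Killing a given such vector therefore imposes $|N|-1$ independent linear conditions. Up to scale these vectors form a family of dimension $|I|-1$, so $|N|\le|I|$. Equality holds because $\mathsf A$ is invertible.

It follows that $\det\mathsf A=\pm\det(\mathsf A_{N,I})^2\det\mathsf A'$, where $\mathsf A'$ is the generic matrix of the graph with $I\cup N$ deleted. Thus $\det\mathsf A'$ is a nonzero square. The union of $I$ with the set given by induction for $\mathsf A'$ has the required properties.
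\end{proof}

Fix $X$ and $\nu$ as in the proof of Lemma \ref{orbit}, and let $Q=U_{\nu=0}$. By (3), the form $q_X$ is nondegenerate on $Q$. Put
$$Y_0=Y\cap(Q\times\fv_{\nu=0}),$$
and let $Y_0^\circ\subs Y_0$ be the open subset lying over the orbit $T\cdot X$.

\begin{lemma}\label{torus}
Every class in $H^T_*(Y_0^\circ)$ extends to a class on $Y_0$ whose image in $H^T_*(Q\times\fv_{\nu=0})=R$ is either zero or a multiple of $e(Q/M_{S_0})$, where $S_0$ is a set of weights of $Q$ such that $S_0+S_0$ contains no $\alpha_i$.
\end{lemma}

\begin{proof}
Identify $\fv_{\nu=0}$ with $\C^r$ using the basis $X_i$. The $T$-orbits in $\C^r$ are the coordinate strata. Let $\mathcal Q$ be the vector space of quadratic forms $q=\sum q_i$ on $Q$, where $q_i$ pairs $Q_\chi$ with $Q_{\chi'}$ only if $\chi+\chi'=\alpha_i$. Each $q\in\mathcal Q$ defines a $T$-invariant set
$$Y_0(q)=\Big\{(m,t)\in Q\times\C^r\;\Big|\;\Re\sum t_iq_i(m)\ge0\Big\},$$
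and $Y_0=Y_0(q_X|_Q)$. In a basis of weight vectors, the general element of $\mathcal Q$ is the generic matrix of a graph, and its determinant is not identically zero. We distinguish two cases.

Suppose first that the determinant is a square. The independent set of Lemma \ref{graph} is maximal, since it spans an isotropic subspace of half the dimension. Basis vectors of equal weight have the same neighbors, so this subspace has the form $M_{S_0}$, and $S_0+S_0$ contains no $\alpha_i$. Then $M_{S_0}\times\C^r\subs Y_0$. By \eqref{cone} and the surjectivity of $R\to H^*_T(T\cdot X)$, the restriction of its fundamental class generates $H^T_*(Y_0^\circ)$ over $R$. Its image in $R$ is $e(Q/M_{S_0})$, as required.

Now suppose that the determinant is not a square. Let $\mathcal Q^\circ\subs\mathcal Q$ be the dense Zariski open set on which every partial sum $q_I=\sum_{i\in I}q_i$ has its maximal rank. We claim that it contains $q_X|_Q$. The $\alpha_i$ are the simple roots of a Levi subalgebra, so $X_I=\sum_{i\in I}X_i$ belongs to a triple with neutral element $h_I\in\ft$. The element $\nu_I=\beta-h_I$ kills $\alpha_i$ for $i\in I$, so every $q_I$ has rank at most $\dim Q_{\nu_I=0}+2\dim Q_{\nu_I<0}$. The radical of $q_{X_I}|_Q$ is $Q\cap\ker X_I\subs Q_{\nu_I>0}$, so this form attains the bound. This proves the claim.

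Over $\mathcal Q^\circ$, the parts of the sets $Y_0(q)$ lying over a fixed coordinate stratum form a locally trivial family of $T$-spaces. By the long exact sequences of the stratification, the groups $H^T_*(Y_0(q))$ form a local system on $\mathcal Q^\circ$. Restriction to the open stratum is a morphism of local systems, and so is pushforward to the constant system $R$.

The element $\exp(\pi\sqrt{-1}\,\beta)\in T$ fixes $\C^r$ and acts by $-1$ on $Q$. By \eqref{cone}, each fiber over $\C^r$ has Borel--Moore homology in a single degree $l$, and this element acts on it by $(-1)^l$. So the part of $Y_0$ over each stratum has no equivariant homology in odd degrees. Therefore any given class $\gamma^\circ$ on $Y_0^\circ$ extends to a class $\gamma$ on $Y_0$.

Choose a small loop in $\mathcal Q^\circ$ around a hypersurface along which the determinant vanishes to odd order, and join it to the base point $q_X|_Q$. An orthonormal basis for $q$, carried around this loop, changes by an orthogonal transformation of determinant $-1$. By \eqref{cone}, the oriented real span of such a basis generates the homology of $\{\Re q\ge0\}$. Hence the monodromy $\tau$ acts by $-1$ on $H^T_*(Y_0^\circ)$. The class $\frac12(\gamma-\tau\gamma)$ then extends $\gamma^\circ$ and maps to zero in $R$.
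\end{proof}

\begin{proof}[Proof of \ref{quadrics}]
Since $(\Lambda\cap U)\times\fv\subs Y$, it suffices to prove the statement for the image of $H^L_*(Y)$ in $H^L_*(U\times\fv)=R^{W_L}$. We filter $Y$ by the orbits in $\fv$, and write $Y_\OO$ for the part over an orbit $\OO$.

Choose $X$, $\nu$ and $B$ for $\OO$ as in Lemma \ref{orbit}. The function $q_X(m)$ on $U\times\fv$ is invariant under $\nu$, so
$$\widetilde Y:=Y\cap(U\oplus\fv)_{\nu\ge0}=Y_0\times(U\oplus\fv)_{\nu>0}.$$
Pulling back to $\widetilde Y$ and pushing forward from $L\times_B\widetilde Y$ takes classes on $Y_0$ to classes on the part of $Y$ over $\overline\OO$. We now compute their restrictions to $Y_\OO$.

By Lemma \ref{orbit}(4), the orbit $L/B_X$ is open and dense in $L\times_B\fv_{\nu\ge0}$, and it is proper over $\OO$. It is therefore the whole preimage of $\OO$. Moreover $B\cdot X=T\cdot X+\fv_{\nu>0}$, because the orbit of $X$ under the unipotent radical of $B$ is open and closed in $X+\fv_{\nu>0}$. Let $F\subs U$ be the fiber of $Y$ over $X$, and let $F'=F\cap U_{\nu\ge0}$. Our map to $H^L_*(Y_\OO)$ is thus the restriction to $Y_0^\circ$, followed by
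\begin{equation}\label{onto}
H^T_*(Y_0^\circ)\cong H^{B_X}_*(F')\to H^{B_X}_*(F)\to H^{L_X}_*(F)\cong H^L_*(Y_\OO).
\end{equation}
By Lemma \ref{orbit}(3), $q_X$ has rank $\dim Q+2\dim U_{\nu<0}$ on $U$, and rank $\dim Q$ on $U_{\nu\ge0}$. So \eqref{cone} applies to $F$ and $F'$ with the same real subspace, and the first arrow in \eqref{onto} is an isomorphism. The second arrow is integration over $L_X/B_X$, a finite union of flag varieties. It is surjective because this space has nonzero Euler characteristic.

By induction over the orbits, $H^L_*(Y)$ is spanned by the classes obtained in this way from the extensions of Lemma \ref{torus}. The image of such a class in $R^{W_L}$ is zero or has the form
$$\partial\big(g\,e(Q/M_{S_0})\,e(U_{\nu<0})\,e(\fv_{\nu<0})\big).$$
Let $S$ consist of $S_0$ and the weights of $U_{\nu>0}$. Then $e(Q/M_{S_0})\,e(U_{\nu<0})=e(U/M_S)$. A root $\alpha\in S+S$ has $\alpha(\beta)=2$ and $\alpha(\nu)\ge0$. If $\alpha(\nu)=0$, then $\alpha$ is one of the $\alpha_i$ and lies in $S_0+S_0$, which is excluded. So $-\alpha$ is a weight of $\fv_{\nu<0}$. Hence $d_S$ divides $e(\fv_{\nu<0})$, and the class has the required form.
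\end{proof}

\section{Quiver varieties}\label{secquiver}

Take a finite quiver, with loops and multiple edges allowed, and dimension and framing vectors $v$ and $w$. Let $G=\prod GL(v_i)$, let $M$ be the cotangent bundle of the space of framed representations, and let $\xi=\prod\det$. Then $\M_G$ is the smooth quiver variety $\M(v,w)$, which we assume to be nonempty.

The nonzero weights have the form $\pm t_a$ or $t_a-t_b$. A hyperplane spanned by weights therefore has a normal vector with entries $0$ and $1$, and cannot contain $\xi=\sum t_a$. So \eqref{generic} holds.

\begin{corollary}\label{quiver}
The formula of Theorem \ref{general} computes the whole ring $H^*(\M(v,w))$. This ring is isomorphic to $H^*(\M_T)^W/\ann(e_0)$ if and only if $v_i\le1$ at every vertex $i$ that carries a loop.
\end{corollary}

\begin{proof}
The map $\kappa_G$ is surjective by \cite[1.2]{MN}. The center of $G$ is connected, and $M^Z$ is the sum of one copy of $T^*\mathfrak{gl}(v_i)$ for each loop at $i$. Now apply Theorems \ref{general} and \ref{converse}. If the surjection $\rho$ is not injective, then the two rings have different dimensions.
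\end{proof}

\begin{example}
Take one vertex and one loop, with $v=2$ and $w=1$. Then $\M_G$ is the Hilbert scheme of two points in $\C^2$, which is homotopy equivalent to $\C P^1$. We have
$$H^*(\M_T)=\Q[t_1,t_2]\big/\langle t_1t_2,\,t_1^3,\,t_2^3\rangle.$$
The class $e_0=-(t_1-t_2)^2$ is nonzero and lies in the top degree, so Hausel's formula gives only $\Q$. Now let $S=\{t_1,\,t_2,\,t_1-t_2\}$. The set $S+S$ contains no root, so $e_S=t_1-t_2$. The variety $E_S$ is a projective plane, on which $t_2$ vanishes and $t_1$ generates the cohomology. Hence $(t_1+t_2)\,e_S$ restricts to $t_1^2\ne0$, and Theorem \ref{general} recovers the missing class $t_1+t_2\in H^2(\M_G)$.
\end{example}

\end{document}
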